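\documentclass[orivec]{llncs}
\usepackage{amsmath,amssymb}

\newcommand\nil{\mathbf{0}}
\newcommand\pch[1]{\mathbin{{}_{#1}\oplus}}
\newcommand\ar[1]{\xrightarrow{#1}}
\newcommand\war[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand\wk{\Longrightarrow}
\newcommand\refuses[1]{\not\downarrow_{#1}}
\newcommand\supp[1]{\lceil #1\rceil}
\newcommand\interp[1]{[\![#1]\!]}
\newcommand\dia[1]{\langle #1\rangle}
\newcommand\rf[1]{\mathbf{ref}(#1)}
\newcommand\fn{\mathit{fn}}
\newcommand\val{\mathbb{V}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Rc{\mathrel{\mathcal{R}}}
\newcommand\lift[1]{\mathrel{\overline{#1}}}
\newcommand\pmay{\sqsubseteq_{pmay}}
\newcommand\pmust{\sqsubseteq_{pmust}}

\title{A Direct Proof of the Testing Characterisations
for a Finite Probabilistic $\pi$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

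\begin{abstract}
We give a short, self-contained proof of the theorem of Deng and Tiu that, in
the finite probabilistic $\pi$-calculus, the may and must testing preorders
coincide with the simulation and failure simulation preorders. Soundness is an
induction on the size of a test and a process. Completeness follows from one
application of the separating hyperplane theorem, which shows that each testing
preorder is itself a simulation. The proof uses no congruence properties, no
vector-based testing, and no characteristic formulas or characteristic tests.
The same arguments give the modal characterisations. Here the original statement
needs a correction: we show that the logics of its arXiv version are too weak,
and that adding a free input modality is enough.
\end{abstract}

\section{Introduction}

The calculus $\pi_p$ of Deng and Tiu~\cite{DT12} adds probabilistic choice and
mismatch to the recursion-free $\pi$-calculus~\cite{MPW92}. Its processes are
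compared by running them against tests~\cite{DH84,YL92}. A run involves both
random and non-deterministic choices, so a test $T$ and a process $P$ determine a
finite set $Apply(T,P)$ of success probabilities. Comparing such sets in the
Hoare and Smyth preorders amounts to comparing their maxima and their minima:
\begin{itemize}
\item $P\pmay Q$ iff $\max Apply(T,P)\le\max Apply(T,Q)$ for all tests $T$;
\item $P\pmust Q$ iff $\min Apply(T,P)\le\min Apply(T,Q)$ for all tests $T$.
\end{itemize}
The main theorem of~\cite{DT12} describes these relations by a simulation
preorder $\sqsubseteq_S$ and a failure simulation preorder $\sqsubseteq_{FS}$,
and also by two modal logics. We prove it in the following form.

\begin{theorem}\label{thm:main}
For all $\pi_p$-processes $P$ and $Q$:
\begin{enumerate}
\item $P\pmay Q$ iff $P\sqsubseteq_S Q$ iff $P\sqsubseteq_{\Lc^+}Q$;
\item $P\pmust Q$ iff $P\sqsubseteq_{FS}Q$ iff $P\sqsubseteq_{\Fc^+}Q$.
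\end{enumerate}
\end{theorem}

The testing and simulation preorders here are those of~\cite{DT12}. The logics
$\Lc^+$ and $\Fc^+$ are the logics $\Lc$ and $\Fc$ of that paper with one more
modality, for free input. Some change is unavoidable, because \emph{for $\Lc$ and
$\Fc$ as printed the statement is false} (Proposition~\ref{prop:counter}). All
our comments on~\cite{DT12} refer to its arXiv text.

The existing proof follows the route laid out for probabilistic CSP
in~\cite{DGHM08}. For soundness it shows that simulation is preserved by
renaming, restriction and parallel composition, through three layers of up-to
techniques. For completeness it passes from ordinary tests to tests with many
success actions, using~\cite{DGMZ07}. It then builds a characteristic test and a
target vector for every formula, and a characteristic formula for every process.

We replace these steps by two observations. First, restrictions around a whole
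experiment do not affect its outcome. The optimal outcome therefore obeys a
simple recursion on pairs of a test and a process, and soundness follows by
induction on this recursion. Second, suppose that $Q$ does at least as well as
$P$ on every test, and that $P$ makes a transition. For each test of the
resulting process, $Q$ has an adequate reply, taken from a fixed finite set.
Tests are closed under probabilistic choice, so by convex separation a single
mixture of these replies is adequate for all tests at once. That mixture is the
matching transition which a simulation requires.

May and must testing are treated by the same argument. In the may case it gives
\[
{\sqsubseteq_S}\ \subseteq\ {\pmay}\ \subseteq\ {\sqsubseteq_S}
\qquad\text{and}\qquad
{\sqsubseteq_{\Lc^+}}\ \subseteq\ {\pmay}\ \subseteq\ {\sqsubseteq_{\Lc^+}}.
\]
Sections~\ref{sec:pi}--\ref{sec:sim} contain the definitions. The first inclusion
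of each chain is proved in Sections~\ref{sec:sound} and~\ref{sec:modal}
respectively, and the second in Section~\ref{sec:comp}. The only theorem we import
is the separation of convex sets in $\mathbb R^m$. The equality of scalar and
vector-based testing, an ingredient of the earlier proof, becomes a consequence
(Section~\ref{sec:vector}).

\section{Processes and distributions}\label{sec:pi}

Fix a countably infinite set of names $a,b,x,y,\dots$, and let $\mu$ range over
names $a$ and co-names $\bar a$, with $\bar{\bar a}=a$. \emph{Processes} $P$ and
\emph{states} $s$ are given, for $p\in(0,1]$, by
\begin{align*}
P &::= s \mid P\pch p P\\
s &::= \nil \mid \tau.P \mid a(x).P \mid \bar ax.P \mid [x=y]s \mid [x\ne y]s
       \mid s+s \mid (s\,|\,s) \mid \nu x.s
\end{align*}
Input and restriction bind $x$, and terms are taken up to renaming of bound
names.\footnote{As in the rules and examples of~\cite{DT12}, a prefix may be
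followed by any process. There $\tau.P$ is encoded by a private communication.
The encoding differs from our prefix only in leaving behind an inert context
$\nu x.(\nil\,|\,\cdot)$.}
We write $\fn(\cdot)$ for free names, and $|s|$ for the number of prefixes in $s$,
called its \emph{size}.

All distributions have finite support. The support of $\Delta$ is $\supp\Delta$,
and $\delta[s]$ is the point distribution at $s$. A convex combination
$\sum_ip_i\Delta_i$ is always finite, with positive weights. Processes denote
distributions, by $\interp s=\delta[s]$ and
$\interp{P\pch pQ}=p\interp P+(1-p)\interp Q$. We write $P$ for $\interp P$ when
no confusion can arise. Substitution and restriction extend linearly to
distributions, and parallel composition extends bilinearly. The late transitions
are defined in Figure~\ref{fig:sem}. The bound name of a label is never free in
the source of the transition.

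\begin{figure}[t]
\begin{gather*}
\frac{}{\alpha.P\ar\alpha\interp P}\qquad
\frac{s\ar\alpha\Delta}{s+u\ar\alpha\Delta}\qquad
\frac{s\ar\alpha\Delta}{[x=x]s\ar\alpha\Delta}\qquad
\frac{s\ar\alpha\Delta\quad x\ne y}{[x\ne y]s\ar\alpha\Delta}\\[4pt]
\frac{s\ar\alpha\Delta\quad bn(\alpha)\cap\fn(u)=\emptyset}
     {s\,|\,u\ar\alpha\Delta\,|\,\delta[u]}\qquad
\frac{s\ar{a(x)}\Delta\quad u\ar{\bar ab}\Lambda}
     {s\,|\,u\ar\tau\Delta[b/x]\,|\,\Lambda}\qquad
\frac{s\ar{a(x)}\Delta\quad u\ar{\bar a(x)}\Lambda}
     {s\,|\,u\ar\tau\nu x.(\Delta\,|\,\Lambda)}\\[4pt]
\frac{s\ar\alpha\Delta\quad x\notin n(\alpha)}{\nu x.s\ar\alpha\nu x.\Delta}\qquad
\frac{s\ar{\bar ax}\Delta\quad x\ne a}{\nu x.s\ar{\bar a(x)}\Delta}
\end{gather*}
\caption{Transition rules, without the mirror images of those for $+$ and $|$.
Here $n(\alpha)$ and $bn(\alpha)$ are the names and the bound names of $\alpha$.}
\label{fig:sem}
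\end{figure}

We add two derived kinds of transition, \emph{free input} and \emph{idling}:
\[
s\ar{ab}\Delta[b/x]\ \text{ whenever }\ s\ar{a(x)}\Delta,
\qquad\qquad s\ar\varepsilon\delta[s].
\]
From now on an \emph{action} $\alpha$ or $\beta$ is one of $\tau$, $\varepsilon$,
$ab$, $\bar ab$ and $\bar a(x)$. The last three are \emph{visible}. The following
standard facts are routine inductions on the rules, and we use them silently.
\begin{itemize}
\item If $s\ar\alpha\Delta$ then $\fn(\Delta)\subseteq\fn(s)\cup n(\alpha)$. The
channel of a visible action, and the object of a free output, lie in $\fn(s)$.
If $\alpha\ne\varepsilon$, every state in $\supp\Delta$ is smaller than $s$.
\item For given $s$ and $\alpha$ there are finitely many $\Delta$ with
$s\ar\alpha\Delta$.
\item Transitions are invariant under permutations of names. In particular, the
bound name of a label can be replaced by any fresh name.
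\end{itemize}

\section{Tests and their values}\label{sec:test}

A \emph{test} is a process that may also use a success prefix $\omega.T$. Its
transition passes through all operators as $\tau$ does, and never synchronises.
We abbreviate $\omega.\nil$ to $\omega$. Below, $t$ and $r$ are states that may
contain $\omega$, and $\Gamma$ is a distribution of such states. The states $s,u$
and the distributions $\Delta,\Theta,\Lambda$ do not contain $\omega$. Outcomes
are defined by
\[
\val(r)=\begin{cases}
\{1\}&\text{if } r\ar\omega,\\
\bigcup\{\val(\Gamma)\mid r\ar\tau\Gamma\}&\text{otherwise, if } r\ar\tau,\\
\{0\}&\text{otherwise,}
\end{cases}
\]
where $\val(\Gamma)=\{\sum_r\Gamma(r)\,o_r\mid o_r\in\val(r)\}$. Then
$Apply(T,P)=\val(\nu\vec x.(T\,|\,P))$, where $\vec x$ lists $\fn(T,P)$.
Restriction neither blocks nor creates $\tau$- or $\omega$-transitions. Hence
$\val(\nu x.r)=\val(r)$, by induction on $|r|$.

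The proof is carried out in one of two \emph{modes}. Each fixes a \emph{value}
$v$, a constant $c$, and two tests $Z$ and $U$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{may:}  & v(\Gamma,\Delta)=\max\val(\Gamma\,|\,\Delta),   & c=1, & Z=\nil,   & U=\omega;\\
\text{must:} & v(\Gamma,\Delta)=1-\min\val(\Gamma\,|\,\Delta), & c=0, & Z=\omega, & U=\nil.
\end{array}
\]
In both modes $v$ is bilinear with values in $[0,1]$, and $v(Z,\Delta)=0$ and
$v(U,\Delta)=1$ for all $\Delta$. Define the preorder
\[
\Delta\preceq\Theta\quad\text{iff}\quad v(T,\Delta)\le v(T,\Theta)\text{ for all tests }T.
\]
Thus $P\pmay Q$ means $P\preceq Q$ in the may mode, and $P\pmust Q$ means
$Q\preceq P$ in the must mode.

Two actions are \emph{complementary} if they form one of the sets
\[
\{\tau,\varepsilon\},\qquad\{ab,\bar ab\},\qquad\{ax,\bar a(x)\}.
\]
A \emph{move} of $(t,s)$ is a pair of transitions $t\ar\beta\Gamma$ and
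$s\ar\alpha\Delta$ with complementary actions whose bound name, if any, is not in
$\fn(t,s)$. By Figure~\ref{fig:sem}, the $\tau$-transitions of $t\,|\,s$ lead
exactly to the distributions $\Gamma\,|\,\Delta$ given by moves, under a
restriction $\nu x$ in the third case. That restriction does not affect $\val$, so
\begin{equation}\label{eq:v}
v(t,s)=\begin{cases}
c&\text{if } t\ar\omega,\\
\max v(\Gamma,\Delta)\text{ over all moves}&\text{otherwise, if there is a move},\\
1-c&\text{otherwise.}
\end{cases}
\end{equation}
Replacing the bound name of a move by another fresh name does not change its
value. After a move, $|t'|+|s'|<|t|+|s|$ for all $t'\in\supp\Gamma$ and
$s'\in\supp\Delta$.

\section{The simulation preorders}\label{sec:sim}

The \emph{lifting} of a relation $\mathcal R$ from states to distributions is the
relation $\lift{\mathcal R}$ that relates $\sum_ip_i\delta[s_i]$ to
$\sum_ip_i\Theta_i$ whenever $s_i\Rc\Theta_i$ for all $i$. The $s_i$ need not be
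distinct. We write $\ar\alpha$ also for its own lifting. Let $\wk$ be the
reflexive and transitive closure of the lifting of
${\ar\tau}\cup{\ar\varepsilon}$. Let $\war\tau$ be $\wk$, and for $\alpha\ne\tau$
let $\war\alpha$ be the composite $\wk\ar\alpha\wk$. So $\war\varepsilon$ is $\wk$
too. Weak transitions are \emph{linear}:
\[
\text{if }\Delta_i\war\alpha\Theta_i\text{ for all }i,\text{ then }
\textstyle\sum_ip_i\Delta_i\war\alpha\sum_ip_i\Theta_i.
\]
Indeed, lifted steps are linear by definition, and idle steps pad the silent
sequences to a common length.

Write $s\downarrow_a$ if $s$ can input on $a$, and $s\downarrow_{\bar a}$ if it can
output on $a$. For a set $X$ of names and co-names, $s\refuses X$ means that $s$
has no $\tau$-transition and that $s\downarrow_\mu$ holds for no $\mu\in X$. We
write $\Delta\refuses X$ if this is true of all $s\in\supp\Delta$.

\begin{definition}\label{def:sim}
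A relation $\mathcal R$ is a \emph{simulation} if $s\Rc\Theta$ implies clause~1
below, and a \emph{failure simulation} if it implies both clauses.
\begin{enumerate}
\item If $s\ar\alpha\Delta$ and $bn(\alpha)\cap\fn(\Theta)=\emptyset$, then
$\Theta\war\alpha\Theta'$ and $\Delta\lift{\mathcal R}\Theta'$ for some $\Theta'$.
\item If $s\refuses X$, then $\Theta\wk\Theta'\refuses X$ for some $\Theta'$.
\end{enumerate}
Let $\lhd$ be the largest simulation in the may mode, and the largest failure
simulation in the must mode. Write $\Delta\sqsubseteq\Theta$ if $\Theta\wk\Theta'$
and $\Delta\lift\lhd\Theta'$ for some $\Theta'$. Then $P\sqsubseteq_SQ$ means
$P\sqsubseteq Q$ in the may mode, and $P\sqsubseteq_{FS}Q$ means $Q\sqsubseteq P$
in the must mode.
\end{definition}

This is the definition of~\cite{DT12} in shorter notation. Clause~1 is trivial for
$\varepsilon$. For the free inputs $aw$ it is the early input clause of that
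paper, because $\Theta\war{aw}\Theta'$ says that
$\Theta\wk\Theta_1\ar{a(x)}\Theta_2$ and $\Theta_2[w/x]\wk\Theta'$ for some
$\Theta_1,\Theta_2$ and a fresh $x$.

\section{Soundness of the simulation preorders}\label{sec:sound}

We first note that committing to a step cannot raise a value.

\begin{lemma}\label{lm:mono}
\begin{enumerate}
\item If $\Theta\wk\Theta'$ then $\Theta'\preceq\Theta$.
\item Suppose that $t$ has no $\omega$-transition, $t\ar\beta\Gamma$ and
$\Theta\war\alpha\Theta'$, where $\alpha$ and $\beta$ are complementary and have
no bound name in $\fn(t,\Theta)$. Then $v(\Gamma,\Theta')\le v(t,\Theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t$ has no $\omega$-transition, then (\ref{eq:v}) gives
$v(\Gamma,\Lambda)\le v(t,u)$ for every move $t\ar\beta\Gamma$,
$u\ar\alpha\Lambda$. By linearity this extends to lifted $\alpha$-steps. The case
$(\beta,\alpha)=(\varepsilon,\tau)$ shows that silent steps do not increase
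$v(t,\cdot)$. The same holds if $t\ar\omega$, as $v(t,\cdot)$ is then constant.
This proves item~1, and item~2 for $\alpha=\tau$. For other $\alpha$ we have
$\Theta\wk\Theta_1\ar\alpha\Theta_2\wk\Theta'$, and so
$v(\Gamma,\Theta')\le v(\Gamma,\Theta_2)\le v(t,\Theta_1)\le v(t,\Theta)$. \qed
\end{proof}

\begin{lemma}\label{lm:cases}
For all $t$ and $s$ and every finite set $N$ of names, one of the following holds.
\begin{enumerate}
\item[(a)] $v(t,s)\le v(t,\Theta)$ for every $\Theta$.
\item[(b)] The mode is must, and there is a finite $X$ such that $s\refuses X$, and
$v(t,\Theta)=1$ whenever $\Theta\wk\Theta'\refuses X$.
\item[(c)] The state $t$ has no $\omega$-transition, and $v(t,s)=v(\Gamma,\Delta)$
for a move $t\ar\beta\Gamma$, $s\ar\alpha\Delta$ with no bound name in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first case of (\ref{eq:v}) gives (a), and the second gives (c). In the third
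case the may mode gives $v(t,s)=0$, hence (a). In the must mode let
$X=\{\mu\mid t\downarrow_{\bar\mu}\}$. As $t$ has no $\tau$-transition and an input
accepts any name, $(t,u)$ has no move exactly when $u\refuses X$. So $s\refuses X$,
and $\Theta'\refuses X$ implies $v(t,\Theta')=1$. Now (b) follows from
Lemma~\ref{lm:mono}(1). \qed
\end{proof}

\begin{theorem}\label{thm:sound}
If $\Delta\sqsubseteq\Theta$ then $\Delta\preceq\Theta$.
\end{theorem}
\begin{proof}
By bilinearity and Lemma~\ref{lm:mono}(1), it suffices to show that $s\lhd\Theta$
implies $v(t,s)\le v(t,\Theta)$. We use induction on $|t|+|s|$, and apply
Lemma~\ref{lm:cases} with $N=\fn(t,\Theta)$. Case (a) is the claim. Case (b)
follows from clause~2 of Definition~\ref{def:sim}. In case (c), clause~1 gives
$\Theta\war\alpha\Theta'$ with $\Delta\lift\lhd\Theta'$. Then
\[
v(t,s)=v(\Gamma,\Delta)\le v(\Gamma,\Theta')\le v(t,\Theta),
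\]
first by the induction hypothesis and bilinearity, and then by
Lemma~\ref{lm:mono}(2). \qed
\end{proof}

\section{Modal logics for $\pi_p$}\label{sec:modal}

The formulas of $\Fc^+$ are
\[
\varphi::=\top\mid\rf X\mid\dia\alpha\varphi\mid\dia{a(x)}\varphi\mid
\varphi\wedge\varphi\mid\textstyle\bigoplus_ip_i\cdot\varphi_i,
\]
where $\alpha$ is visible, $X$ is finite, and the $p_i$ are the weights of a convex
combination. The modalities $\dia{a(x)}$ and $\dia{\bar a(x)}$ bind $x$. Omitting
$\rf X$ gives $\Lc^+$. Omitting the free input modality $\dia{ab}$ from these two
logics gives the logics $\Fc$ and $\Lc$ of~\cite{DT12}.

\begin{definition}
Satisfaction has the usual clauses for $\top$ and $\wedge$, and the following.
\begin{itemize}
\item $\Delta\models\rf X$ iff $\Delta\wk\Delta'\refuses X$ for some $\Delta'$.
\item $\Delta\models\dia\alpha\varphi$ iff $\Delta\war\alpha\Delta'\models\varphi$
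for some $\Delta'$. A bound name of $\alpha$ is first renamed to lie outside
$\fn(\Delta)$; by invariance under permutations, any such choice will do.
\item $\Delta\models\dia{a(x)}\varphi$ iff $\Delta\models\dia{az}\varphi[z/x]$ for
every name $z$.
\item $\Delta\models\bigoplus_ip_i\cdot\varphi_i$ iff $\Delta\wk\sum_ip_i\Delta_i$
for some $\Delta_i\models\varphi_i$.
\end{itemize}
We write $P\sqsubseteq_{\Lc^+}Q$ if $Q$ satisfies every $\Lc^+$-formula that $P$
satisfies, and $P\sqsubseteq_{\Fc^+}Q$ if $P$ satisfies every $\Fc^+$-formula that
$Q$ satisfies. The preorders $\sqsubseteq_\Lc$ and $\sqsubseteq_\Fc$ are defined in
the same way.
\end{definition}

Without free input, a formula cannot describe what happens after one particular
name is received.

\begin{proposition}\label{prop:counter}
Let $A=a(x).[x=b]\bar dd.\nil$ and $B=a(x).\nil$. Then $A\sqsubseteq_\Lc B$ and
$B\sqsubseteq_\Fc A$, but $A\not\pmay B$ and $B\not\pmust A$.
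\end{proposition}
\begin{proof}
We show by induction on $\varphi\in\Fc$ that $A\models\varphi$ implies
$B\models\varphi$. Neither state has a $\tau$-transition, and both offer only input
on $a$. So the only non-trivial case is $\varphi=\dia{a(x)}\psi$. Take $z\ne b$.
Then the deadlocked state $[z=b]\bar dd.\nil$ satisfies $\psi[z/x]$. A deadlocked
state satisfies exactly the formulas without diamond modalities. So $\psi$ has
none, $\nil\models\psi[w/x]$ for all $w$, and $B\models\varphi$.

On the other hand, the test $\bar ab.d(y).\omega$ has outcome set $\{1\}$ on $A$
and $\{0\}$ on $B$. The test $\bar ab.(d(y).\nil+\tau.\omega)$ has outcome set
$\{0,1\}$ on $A$ and $\{1\}$ on $B$. \qed
\end{proof}

The argument in~\cite{DT12} assumes that characteristic formulas commute with
substitution of a received name, which fails for $[x=b]\bar dd.\nil$. Adding a
match formula $[x=y]\varphi$, read as ``$x=y$ implies $\varphi$'', would be an
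equally good repair. It defines $\dia{ab}\varphi$ as $\dia{a(x)}[x=b]\varphi$ with
$x$ fresh, and it adds only a trivial case to Theorem~\ref{thm:logic} below.

From now on, \emph{formula} means $\Lc^+$-formula in the may mode and
$\Fc^+$-formula in the must mode. We do not need a formula that captures all the
behaviour of a process. It is enough to record an optimal run against one test.

\begin{lemma}\label{lm:formula}
For all $\Gamma$ and $\Delta$ and every finite $N\supseteq\fn(\Gamma,\Delta)$, there
is a formula $\varphi$ such that $\Delta\models\varphi$, and
$v(\Gamma,\Delta)\le v(\Gamma,\Theta)$ whenever $\Theta\models\varphi$ and
$\fn(\Theta)\subseteq N$.
\end{lemma}
\begin{proof}
Suppose that we have such formulas $\varphi_{t,s}$ for all $t\in\supp\Gamma$ and
$s\in\supp\Delta$. Then
\begin{equation}\label{eq:phi}
\varphi_{\Gamma,\Delta}=\bigwedge_{t\in\supp\Gamma}\ \bigoplus_{s\in\supp\Delta}
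\Delta(s)\cdot\varphi_{t,s}
\end{equation}
will do. It is satisfied by $\Delta$. If $\Theta$ satisfies it, then for each $t$
we have $\Theta\wk\sum_s\Delta(s)\Theta_s$ with $\Theta_s\models\varphi_{t,s}$ and
$\fn(\Theta_s)\subseteq N$. By Lemma~\ref{lm:mono}(1),
$v(t,\Theta)\ge\sum_s\Delta(s)\,v(t,\Theta_s)\ge v(t,\Delta)$.

It remains to construct $\varphi_{t,s}$, by induction on $|t|+|s|$ and for all $N$
at once. Apply Lemma~\ref{lm:cases}. In case (a) take $\top$, and in case (b) take
$\rf X$. In case (c), the induction hypothesis and (\ref{eq:phi}) give a formula
$\psi=\varphi_{\Gamma,\Delta}$ for the target of the move and the set
$N\cup n(\alpha)$. Take $\dia\alpha\psi$ if $\alpha$ is visible, and $\psi$
otherwise. The state $s$ satisfies this formula; in the latter case this is
because $s\wk\Delta$ and each conjunct of $\psi$ starts with $\bigoplus$. If
$\Theta$ satisfies it, then $\Theta\war\alpha\Theta'\models\psi$ for some $\Theta'$
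with $\fn(\Theta')\subseteq N\cup n(\alpha)$. By Lemma~\ref{lm:mono}(2),
$v(t,s)=v(\Gamma,\Delta)\le v(\Gamma,\Theta')\le v(t,\Theta)$. \qed
\end{proof}

\begin{theorem}\label{thm:logicsound}
If $\Theta$ satisfies every formula that $\Delta$ satisfies, then
$\Delta\preceq\Theta$.
\end{theorem}
\begin{proof}
For a test $T$, apply Lemma~\ref{lm:formula} with $N=\fn(T,\Delta,\Theta)$. \qed
\end{proof}

\section{Completeness of the simulation preorders}\label{sec:comp}

\subsection{Transferring a transition}

We use the minimax principle in the following classical form.

\begin{lemma}\label{lm:sep}
Let $C\subseteq\mathbb R^m$ be non-empty and convex, and suppose that every point
of $C$ has a non-negative coordinate. Then there is a probability vector $\lambda$
with $\lambda\cdot d\ge0$ for all $d\in C$.
\end{lemma}
\begin{proof}
Two disjoint non-empty convex subsets of $\mathbb R^m$ are weakly separated by a
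non-zero linear functional~\cite[Theorem~11.3]{Roc70}. So some $\lambda\ne0$
satisfies $\lambda\cdot e\le\lambda\cdot d$ for all $d\in C$ and all $e$ whose
coordinates are all negative. Letting $e_k\to-\infty$ gives $\lambda_k\ge0$, and
letting $e\to0$ gives $\lambda\cdot d\ge0$. Now normalise $\lambda$. \qed
\end{proof}

Fix a finite set $N$ of names, and an action $\alpha\ne\tau$ with no bound name in
$N$. For a finite non-empty family of tests $\vec T=(T_i)_{i\in I}$, let
\[
G(\vec T)=\tau.Z+\sum_{i\in I}g_\alpha(T_i),
\]
where
\begin{align*}
g_\varepsilon(T)&=\tau.T, & g_{\bar ab}(T)&=a(y).([y=b]\tau.T+\tau.Z),\\
g_{ab}(T)&=\bar ab.T, & g_{\bar a(x)}(T)&=a(x).([x\ne N]\tau.T+\tau.Z).
\end{align*}
Here $y$ is fresh, and $[x\ne N]$ is the sequence of mismatches of $x$ with the
members of $N$. The last prefix deliberately binds the occurrences of $x$ in $T$.
The test $G(\vec T)$ lets a process either give up, or perform $\alpha$ and choose
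which $T_i$ to face next.

\begin{lemma}\label{lm:G}
If $\fn(u)\subseteq N$ and $G=G(\vec T)$, then $v(G,u)$ is the maximum of
\[
\{0\}\ \cup\ \{v(T_i,\Lambda)\mid i\in I,\ u\ar\alpha\Lambda\}\ \cup\
\{v(G,\Lambda)\mid u\ar\tau\Lambda\}.
\]
\end{lemma}
\begin{proof}
The state $G$ has a $\tau$-transition and no $\omega$-transition, so the second
case of (\ref{eq:v}) applies. The summand $\tau.Z$ contributes $0$, and the silent
steps of $u$ contribute the last set. If $\alpha$ is $\varepsilon$ or $ab$, the
remaining moves give exactly the middle set.

If $\alpha$ is an output, the remaining moves are the outputs of $u$ on $a$. They
lead to tests $M\tau.T+\tau.Z$, where $M$ is a sequence of matches or mismatches.
Such a test has value $v(T,u')$ on a state $u'$ if $M$ holds, and value $0$ if it
does not. This follows by induction on $|u'|$ from (\ref{eq:v}) and
Lemma~\ref{lm:mono}(1). For $\alpha=\bar ab$, the condition holds after the free
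output of $b$. It fails after any other output, since a bound name differs from
$b\in\fn(G)$. For $\alpha=\bar a(x)$, it fails after every free output, since
$\fn(u)\subseteq N$. A bound output may be taken to have the bound name
$x\notin\fn(G,u)$, and then the condition holds and the continuation is $T_i$. \qed
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Transfer]\label{lm:transfer}
Let $\sum_{i\in I}p_i\Delta_i\preceq\Theta$, and let $\Delta_i\ar\alpha\Delta_i'$
for all $i$, where $\alpha\ne\tau$ has no bound name in
$N=\fn(\Theta)\cup\bigcup_i\fn(\Delta_i)$. Then there are distributions $\Theta_i$
with
\[
\Theta\war\alpha\textstyle\sum_ip_i\Theta_i
\qquad\text{and}\qquad\Delta_i'\preceq\Theta_i\ \text{ for all }i.
\]
\end{lemma}
\begin{proof}
A \emph{reply} is a family $\Phi=(\Phi_i)_{i\in I}$ of non-negative, finitely
supported functions on states. Its \emph{mass} is $\sum_i\sum_u\Phi_i(u)$. We
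extend $v(T,\cdot)$ linearly to such functions. For states and distributions with
free names in $N$, we define finite sets of replies by induction on size. The set
$K(u)$ consists of
\begin{itemize}
\item the zero reply;
\item for each $i\in I$ and each $u\ar\alpha\Lambda$, the reply whose $i$th
component is $\Lambda$ and whose other components are zero;
\item the members of $K(\Lambda)$, for each $u\ar\tau\Lambda$.
\end{itemize}
For a distribution, $K(\Lambda)=\{\sum_u\Lambda(u)\,\Phi^u\mid\Phi^u\in K(u)\}$.
These sets do not depend on any tests, and they have two properties.
\begin{enumerate}
\item[(A)] $v(G(\vec T),\Lambda)=\max_{\Phi\in K(\Lambda)}\sum_iv(T_i,\Phi_i)$ for
every $\vec T$.
\item[(B)] Every $\Phi\in K(\Lambda)$ has mass at most $1$. If its mass is $1$,
then $\Lambda\war\alpha\sum_i\Phi_i$.
\end{enumerate}
Both are proved by induction on size. For a state, (A) is Lemma~\ref{lm:G} combined
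with the induction hypothesis, and (B) is immediate for each of the three kinds of
reply. Both pass from states to distributions by linearity. For (B), note that a
convex combination of masses at most $1$ equals $1$ only if all of them do. For the
same reason, (B) holds throughout the convex hull of $K(\Lambda)$.

By Lemma~\ref{lm:G} we have $v(T_i,\Delta_i')\le v(G(\vec T),\Delta_i)$. The
hypothesis and (A) therefore give, for every $\vec T$,
\[
\sum_ip_i\,v(T_i,\Delta_i')\ \le\ v\Big(G(\vec T),\sum_ip_i\Delta_i\Big)\ \le\
v(G(\vec T),\Theta)\ =\ \max_{\Phi\in K(\Theta)}\sum_iv(T_i,\Phi_i).
\]
So the vector $d(\vec T)\in\mathbb R^{K(\Theta)}$ with coordinates
\[
d(\vec T)_\Phi=\sum_iv(T_i,\Phi_i)-\sum_ip_i\,v(T_i,\Delta_i')
\]
has a non-negative coordinate. These vectors form a convex set, since the family
$(T_i\pch qT_i')_{i\in I}$ yields $q\,d(\vec T)+(1-q)\,d(\vec T')$.
Lemma~\ref{lm:sep} provides weights $\lambda_\Phi$, and hence a single reply
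$\Psi=\sum_\Phi\lambda_\Phi\Phi$ in the convex hull of $K(\Theta)$, such that
\[
\sum_ip_i\,v(T_i,\Delta_i')\le\sum_iv(T_i,\Psi_i)\qquad\text{for all }\vec T.
\]
Taking $T_i=T$, and $T_j=Z$ for $j\ne i$, we obtain
\begin{equation}\label{eq:comp}
p_i\,v(T,\Delta_i')\le v(T,\Psi_i)\qquad\text{for all }i\text{ and }T.
\end{equation}
With $T=U$ this says that $\Psi_i$ has total weight at least $p_i$. The $p_i$ sum to
$1$ and $\Psi$ has mass at most $1$, so the weight is exactly $p_i$. Hence
$\Theta_i=\Psi_i/p_i$ is a distribution. Now (B) gives
$\Theta\war\alpha\sum_ip_i\Theta_i$, and (\ref{eq:comp}) gives
$\Delta_i'\preceq\Theta_i$. \qed
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $\Delta\preceq\Theta$.
\begin{enumerate}
\item If $\Delta\wk\sum_ip_i\Delta_i$, then $\Theta\wk\sum_ip_i\Theta_i$ for some
$\Theta_i$ with $\Delta_i\preceq\Theta_i$.
\item If $\Delta\war\alpha\Delta'$ and $bn(\alpha)\cap\fn(\Delta,\Theta)=\emptyset$,
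then $\Theta\war\alpha\Theta'$ for some $\Theta'$ with $\Delta'\preceq\Theta'$.
\item In the must mode, for any set $X$, if $\Delta\wk\Delta'\refuses X$ then
$\Theta\wk\Theta'\refuses X$ for some $\Theta'$.
\end{enumerate}
\end{corollary}
\begin{proof}
We use Lemma~\ref{lm:mono}(1) throughout. Item~1 is Lemma~\ref{lm:transfer} for
$\alpha=\varepsilon$. In item~2, take $\Theta'=\Theta$ if $\alpha=\tau$. Otherwise
$\Delta\wk\Delta_1\ar\alpha\Delta_2\wk\Delta'$. Since $\Delta_1\preceq\Theta$,
Lemma~\ref{lm:transfer} with one index gives $\Theta\war\alpha\Theta'$ and
$\Delta'\preceq\Delta_2\preceq\Theta'$.

For item~3, let $Y$ be the finite set of those $\mu\in X$ whose name is free in
$\Theta$. Let $R$ be the sum of the tests $\bar aa.\omega$ for $a\in Y$ and
$a(y).\omega$ for $\bar a\in Y$; an empty sum is $\nil$. Then $(R,u)$ has no move
exactly when $u\refuses Y$. So $1=v(R,\Delta')\le v(R,\Theta)$, and $v(R,u)=1$ for
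all $u\in\supp\Theta$. A synchronisation with $R$ has value $0$. Thus $v(R,u)=1$
implies that either $u\refuses Y$, or $u\ar\tau\Lambda$ with $v(R,\Lambda)=1$. By
induction on size and linearity, $\Theta\wk\Theta'\refuses Y$ for some $\Theta'$.
As $\fn(\Theta')\subseteq\fn(\Theta)$, also $\Theta'\refuses X$. \qed
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:complete}
If $\Delta\preceq\Theta$ then $\Delta\sqsubseteq\Theta$.
\end{theorem}
\begin{proof}
Let $s\Rc\Theta$ iff $\delta[s]\preceq\Theta$. Corollary~\ref{cor:transfer}(1),
applied to $\Delta=\sum_s\Delta(s)\delta[s]$, shows that
\begin{equation}\label{eq:split}
\Delta\preceq\Theta\quad\text{implies}\quad
\Theta\wk\Theta'\text{ and }\Delta\lift{\mathcal R}\Theta'\text{ for some }\Theta'.
\end{equation}
Clause~1 of Definition~\ref{def:sim} holds for $\mathcal R$ by
Corollary~\ref{cor:transfer}(2) followed by (\ref{eq:split}). In the must mode,
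clause~2 holds by Corollary~\ref{cor:transfer}(3). So $\mathcal R$ is contained in
$\lhd$, and (\ref{eq:split}) is the claim. \qed
\end{proof}

\begin{theorem}\label{thm:logic}
If $\Delta\preceq\Theta$, then $\Theta$ satisfies every formula that $\Delta$
satisfies.
\end{theorem}
\begin{proof}
Use induction on the number of connectives. The cases $\top$ and $\wedge$ are
trivial. The cases $\bigoplus$, $\dia\alpha$ and $\mathbf{ref}$ follow from items
1, 2 and 3 of Corollary~\ref{cor:transfer}, with a bound name chosen outside
$\fn(\Delta,\Theta)$. For $\dia{a(x)}\varphi$, apply item~2 to each action $az$, and
the induction hypothesis to $\varphi[z/x]$. \qed
\end{proof}

Theorems~\ref{thm:sound}--\ref{thm:logic}, read in the two modes, prove
Theorem~\ref{thm:main}. In particular $\sqsubseteq_S$ and $\sqsubseteq_{FS}$ are
transitive, which needs no separate argument. For the logics of~\cite{DT12} we get
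${\pmay}\subseteq{\sqsubseteq_\Lc}$ and ${\pmust}\subseteq{\sqsubseteq_\Fc}$, and
Proposition~\ref{prop:counter} shows that both inclusions are strict.

\subsection{Vector-based testing}\label{sec:vector}

This subsection is not needed for Theorem~\ref{thm:main}. It recovers the remaining
equalities stated in~\cite{DT12}.

Let tests use a non-empty set $\Omega$ of success prefixes. For
$o\in[0,1]^\Omega$, let $\omega!o$ be $o$ with its $\omega$-component set to $1$.
Restrictions around the experiment are again irrelevant, so the vector outcomes
of~\cite{DT12} can be described as follows. The set $O(t,s)$ is the convex hull of
the sets $O(\Gamma,\Delta)$ for all moves of $(t,s)$, together with the sets
$\omega!O(\Gamma,s)$ for all $t\ar\omega\Gamma$ with $\omega\in\Omega$. It is
$\{\vec0\}$ if there are no such moves or transitions. On distributions $O$ is
defined by weighted sums of sets, and it is bilinear because the sets are convex.

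Write $E\le F$ if every point of $E$ lies below (may mode) or above (must mode)
some point of $F$. Then $P\pmay^\Omega Q$ means that $O(T,P)\le O(T,Q)$ for all $T$
in the may mode, and $P\pmust^\Omega Q$ means that $O(T,Q)\le O(T,P)$ for all $T$
in the must mode.

\begin{corollary}
${\pmay^\Omega}={\pmay}$ and ${\pmust^\Omega}={\pmust}$.
\end{corollary}
\begin{proof}
We first show that simulation is sound for $O$. The proof of Lemma~\ref{lm:mono}
works for $O$, with inclusion in place of inequality and with no condition on
success transitions. It therefore suffices to prove that $s\lhd\Theta$ implies
$O(t,s)\le O(t,\Theta)$, by induction on $|t|+|s|$. A move, matched as in
Theorem~\ref{thm:sound}, gives
$O(\Gamma,\Delta)\le O(\Gamma,\Theta')\subseteq O(t,\Theta)$. A transition
$t\ar\omega\Gamma$ gives
$\omega!O(\Gamma,s)\le\omega!O(\Gamma,\Theta)\subseteq O(t,\Theta)$, since $\omega!$
is monotone and affine. As $O(t,\Theta)$ is convex, the bound extends to the convex
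hull. If there is neither a move nor a success transition, then
$O(t,s)=\{\vec0\}$. In the may mode we are done. In the must mode, the set $X$ from
the proof of Lemma~\ref{lm:cases} gives $\Theta\wk\Theta'\refuses X$, so
$\{\vec0\}=O(t,\Theta')\subseteq O(t,\Theta)$.

Conversely, fix $\omega\in\Omega$. Call a test \emph{plain} if it has no parallel
composition or restriction, and success prefixes occur in it only as subterms
$\omega.\nil$ that are not operands of a sum, match or mismatch. Transitions
preserve plainness. For a plain state $t$, the $\omega$-components of $O(t,s)$ have
the same maximum and minimum as $\val(t\,|\,s)$. Indeed, for $t=\omega.\nil$ all
these numbers are $1$, because every maximal run performs $\omega$. Any other plain
state has no success transition, and then the two recursions agree up to convex
hulls. So the vector preorder implies the restriction of $\preceq$ to plain tests.
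The tests $Z$, $U$ and $R$ are plain, and plain tests are closed under $\oplus$ and
$G$. Hence the proof of Theorem~\ref{thm:complete} applies unchanged to this
restricted preorder, and yields simulation. Theorem~\ref{thm:main} finishes the
proof. \qed
\end{proof}

\section{Related and future work}

The characterisations are due to Deng and Tiu~\cite{DT12}. They extend those of
Deng, van Glabbeek, Hennessy and Morgan~\cite{DGHM08} for probabilistic CSP, from
which come probabilistic failure simulation and the connective $\bigoplus$.
Probabilistic simulations go back to Segala and Lynch~\cite{SL94}, and Jonsson and
Yi~\cite{JY02} related them to testing for systems without silent steps. The
modalities for names, including free input and match, are those of Milner, Parrow
and Walker~\cite{MPW93}. Our tests $G$ and $R$ are scalar versions of building
blocks of the characteristic tests in~\cite{DGHM08,DT12}. Detecting a fresh name by
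mismatch is an idea of Boreale and De Nicola~\cite{BD95}.

Convex separation is also a known tool in this area. It is used in~\cite{DGMZ07} to
reduce vector outcomes to scalars, and in~\cite{DGHM09} to generate weak
derivatives from finitely many policies, which our sets $K(u)$ resemble.
Mio~\cite{Mio13} uses it to describe convex bisimilarity by real-valued
experiments. The case $\alpha=\varepsilon$ of Lemma~\ref{lm:transfer} is an
analogue of the theorems of Blackwell~\cite{Bla53} and Strassen~\cite{Str65}, which
turn inequalities between expectations into a decomposition of a measure. What we
have not seen elsewhere is separation applied to the tests of the calculus so as to
show directly that the testing preorders are simulations. This step, and the
inductions of Sections~\ref{sec:sound} and~\ref{sec:modal}, remove the intermediate
constructions of the earlier proof.

Our proof relies on finiteness in the inductions on size and in the sets $K(u)$.
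With recursion, one would have to deal with divergence and replace these sets by
compact sets of derivatives, as~\cite{DGHM09} does for finitary CSP. We leave open
whether this can be done in the presence of name passing.

\end{document}
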